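# A short proof of the Nakano–Soma separation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakano and Soma proved that the bounded volume class of a degenerate Kleinian surface group without parabolics lies at distance at least $v_3$ from that of every discrete non-faithful representation. Their proof treats the possible images of the representation case by case, using the tameness, covering and virtual fibering theorems. We give a uniform proof from the Hahn–Banach theorem, one averaging argument and ping-pong.

## 1. The theorem and its history

Let $L=\mathrm{PSL}_2(\mathbb C)=\mathrm{Isom}^+(\mathbb H^3)$, and let $v_3$ be the volume of a regular ideal tetrahedron. A representation $\rho:\Gamma\to L$ has a bounded volume class $[\mathrm{Vol}\,\rho]\in H^3_b(\Gamma;\mathbb R)$ of seminorm at most $v_3$. We call $\rho$ *discrete* if its image is discrete. The image may contain parabolic and elliptic elements.

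**Theorem A** (Nakano–Soma [NS]). *Let $\Gamma=\pi_1(\Sigma)$, where $\Sigma$ is a closed oriented surface of genus at least two. Let $\rho_M:\Gamma\to L$ be the holonomy of a complete hyperbolic 3-manifold $M$ marked by $\Sigma$, with no cusps and at least one simply degenerate end. Then every discrete non-faithful $\rho:\Gamma\to L$ satisfies*
$$\|[\mathrm{Vol}\,\rho]-[\mathrm{Vol}\,\rho_M]\|\ge v_3 .$$

**Previous results.** Soma [S, Theorem 1] proved that the volume class of a topologically tame, geometrically infinite hyperbolic 3-manifold has seminorm $v_3$. Farre proved the inequality of Theorem A for non-faithful $\rho$ with a positive constant depending on $\Sigma$ in place of $v_3$ [F1]. He obtained the constant $v_3$ when $\rho$ has dense image [F2].

The only proof of Theorem A that I know of is that of [NS]. It finds a subgroup $A\le\Gamma$ with $\rho(A)=\rho(\Gamma)$ on which $[\mathrm{Vol}\,\rho_M]$ vanishes, using Canary's covering theorem. When $[\mathrm{Vol}\,\rho]$ has positive seminorm, it then finds a free subgroup of $\rho(\Gamma)$ whose volume class has seminorm $v_3$, and lifts this subgroup to $A$. For lattices this step uses virtual fibering and Gromov–Thurston proportionality. In infinite covolume it uses tameness, Soma's theorem, the structure of compression bodies and the Kurosh theorem. Torsion is removed by Selberg's lemma.

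**What is new.** We keep two ideas from [NS]: restricting to $A$, and lifting by freeness. However, we do not look for a free subgroup of $\rho(\Gamma)$. We let one fixed free group, independent of $\rho$, act on $\rho(\Gamma)\backslash L$, and we lift the *cocycle* of that action. This proves the following statement, which requires nothing of the image except discreteness.

**Proposition B.** *Let $\Gamma$ be any countable group and $\rho:\Gamma\to L$ a discrete representation with $[\mathrm{Vol}\,\rho]\ne0$. Then $\|[\mathrm{Vol}\,\rho|_A]\|=v_3$ for every subgroup $A\le \Gamma$ with $\rho(A)=\rho(\Gamma)$.*

We also construct $A$ directly as a Schottky group, so the covering theorem is not needed.

Of the theorems named above, we use only two special cases of Soma's:

* **(S1)** $\|[\mathrm{Vol}\,\sigma]\|=v_3$ for one representation $\sigma$ of a free group, namely the fibre group of the figure-eight knot complement.
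* **(S2)** $\|[\mathrm{Vol}\,\rho_M]\|=v_3$.

Neither involves $\rho$. For completeness, the appendix gives short direct proofs of both.

**Notation.** For a group $A$, let $C_b^n(A)$ be the space of bounded left-invariant real functions on $A^{n+1}$, with the supremum norm and the homogeneous coboundary $\delta$. The seminorm of a class is the infimum of the norms of its representatives. Restriction to a subgroup does not increase it.

The signed volume $\mathrm{vol}(p_0,\dots,p_3)$ of a geodesic tetrahedron is an alternating $L$-invariant cocycle on $\mathbb H^3\cup\partial\mathbb H^3$, bounded by $v_3$. Fix $o\in\mathbb H^3$ and put
$$(\mathrm{Vol}\,\rho)(a_0,\dots,a_3)=\mathrm{vol}(\rho(a_0)o,\dots,\rho(a_3)o).$$
The signed volume of a prism,
$$P\big((p_i,q_i)_{i=0}^2\big)=\sum_{j=0}^2(-1)^j\,\mathrm{vol}(p_0,\dots,p_j,q_j,\dots,q_2),$$
is $L$-invariant and bounded by $3v_3$. The usual prism identity reads
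$$\delta P\big((p_i,q_i)_{i=0}^3\big)=\mathrm{vol}(q_0,\dots,q_3)-\mathrm{vol}(p_0,\dots,p_3).\tag{1}$$
In particular, any finite or ideal base point gives the same class $[\mathrm{Vol}\,\rho]$.

For a discrete subgroup $G\le L$, an *invariant mean* on $X=G\backslash L$ is a positive linear functional $m$ on the bounded Borel functions on $X$ that satisfies $m(1)=1$ and is invariant under right translation by $L$. We write $m_x f(x)$ for $m(f)$.

## 2. A non-zero volume class gives an invariant mean

The first lemma is a variant of the fact that a positive Cheeger constant forces the volume class to vanish [KK, H]. The Hahn–Banach step is as in [H].

**Lemma 1.** *If $\rho$ has discrete image $G$ and $[\mathrm{Vol}\,\rho]\neq0$, then $X=G\backslash L$ has an invariant mean.*

*Proof.* Let $C_k$ be the space of finite real combinations of $G$-orbits of ordered geodesic $k$-simplices in $\mathbb H^3$. On $C_2$ define the seminorm $\mathrm{area}(\sum a_TT)=\sum|a_T|\,\mathrm{area}(T)$.

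Suppose that $|\mathrm{vol}(z)|\le K\,\mathrm{area}(\partial z)$ for some constant $K$ and all $z\in C_3$. By Hahn–Banach, the functional $\partial z\mapsto\mathrm{vol}(z)$ extends to a functional $b$ on $C_2$ with $|b(T)|\le K\,\mathrm{area}(T)\le K\pi$ for every triangle $T$. Then $\mathrm{vol}=\delta b$, contradicting $[\mathrm{Vol}\,\rho]\ne0$. So there are chains $z_n\in C_3$ with
$$|\mathrm{vol}(z_n)|>n\,\mathrm{area}(\partial z_n).\tag{2}$$

We turn these chains into almost invariant measures on $X$. Normalize the bi-invariant Haar measure $dh$ of $L$ so that $h\mapsto ho$ pushes it to hyperbolic volume. For a tetrahedron $\Delta$, let $\chi_\Delta$ be its indicator function multiplied by its orientation sign. Let $\lambda_\Delta$ be the push-forward to $X$ of the finite signed measure $\chi_\Delta(ho)\,dh$. It depends only on the $G$-orbit of $\Delta$, so linearity defines $\lambda_z$ for all $z\in C_3$. Its total mass is $\mathrm{vol}(z)$, so its total variation satisfies $\|\lambda_z\|\ge|\mathrm{vol}(z)|$.

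We claim that for each $g\in L$ there is a constant $K_g$ such that
$$\|g_*\lambda_z-\lambda_z\|\le K_g\,\mathrm{area}(\partial z)\qquad(z\in C_3),\tag{3}$$
where $g_*$ is push-forward by $x\mapsto xg$.

Let $I$ be the geodesic segment from $g^{-1}o$ to $o$. For an oriented triangle $T$, let $\iota_T(h)\in\{0,\pm1\}$ be the intersection number of $hI$ with $T$, which is defined for almost every $h$. Counting exits minus entries gives, almost everywhere,
$$\chi_\Delta(hg^{-1}o)-\chi_\Delta(ho)=\iota_{\partial\Delta}(h).$$
Let $\nu_T$ be the push-forward of $\iota_T(h)\,dh$ to $X$. It depends only on the $G$-orbit of $T$, and the last identity gives $g_*\lambda_z-\lambda_z=\nu_{\partial z}$. Thus (3) follows from Crofton's formula
$$\int_L|\iota_T(h)|\,dh=K_g\,\mathrm{area}(T).$$
To verify this formula, fix a plane and assign to each Borel subset $E$ of it the Haar measure of the set of $h$ for which $hI$ crosses the plane transversally in $E$. This is a locally finite isometry-invariant measure on the plane, hence a multiple of area. The multiple is the same for all planes, since $L$ permutes them transitively.

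By (2) and (3), the probability measures $\mu_n=|\lambda_{z_n}|/\|\lambda_{z_n}\|$ satisfy
$$\|g_*\mu_n-\mu_n\|\le K_g\,\frac{\mathrm{area}(\partial z_n)}{\|\lambda_{z_n}\|}\longrightarrow0\qquad(g\in L).\tag{4}$$
Any weak-$*$ cluster point of $(\mu_n)$, in the dual of the space of bounded Borel functions, is an invariant mean. ∎

## 3. Lifting a cocycle of a free group

Averaging cochains along a cocycle is a standard device in the theory of measure equivalence [MS, BFS]. The point here is that a cocycle of a free group lifts through any epimorphism.

**Lemma 2.** *Let $A$ be countable, and let $\rho:A\to L$ have discrete image $G$. Suppose that $X=G\backslash L$ has an invariant mean $m$. Then every representation $\sigma:F\to L$ of a free group satisfies*
$$\|[\mathrm{Vol}\,\sigma]\|\le\|[\mathrm{Vol}\,\rho]\|.$$

*Proof.* Write $xu=x\sigma(u)$ for $x\in X$ and $u\in F$. Choose a Borel section $s:X\to L$ of the covering $L\to X$. Then $s(x)\sigma(u)s(xu)^{-1}\in G$. We first construct a Borel map $c:X\times F\to A$ with
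$$c(x,uv)=c(x,u)\,c(xu,v),\qquad \rho(c(x,u))=s(x)\sigma(u)s(xu)^{-1}.\tag{5}$$

For $u$ in a free basis, define $c(x,u)$ by applying a fixed set-theoretic section $G\to A$ of $\rho$ to $s(x)\sigma(u)s(xu)^{-1}$. The maps $(a,x)\mapsto(a\,c(x,u),xu)$ are Borel automorphisms of $A\times X$ that commute with left multiplication by $A$. Since $F$ is free, they define a right action of $F$. For arbitrary $u\in F$, define $c$ by $(1,x)u=(c(x,u),xu)$. This gives the first identity in (5). The second holds because both of its sides satisfy the first identity and they agree on the basis.

For $\phi\in C^n_b(A)$ put
$$(\Phi\phi)(u_0,\dots,u_n)=m_x\,\phi\big(c(x,u_0),\dots,c(x,u_n)\big).$$
By (5) and the invariance of $\phi$, replacing every $u_i$ by $uu_i$ has the same effect as replacing $x$ by $xu$. This does not change the mean. Hence $\Phi$ maps $C_b^n(A)$ to $C_b^n(F)$. It commutes with $\delta$ and has norm at most one. It therefore suffices to show that $\Phi(\mathrm{Vol}\,\rho)$ is cohomologous to $\mathrm{Vol}\,\sigma$.

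Put $q_x(u)=\sigma(u)s(xu)^{-1}o$. By (5) we have $\rho(c(x,u))o=s(x)q_x(u)$, so
$$\Phi(\mathrm{Vol}\,\rho)(u_0,\dots,u_3)=m_x\,\mathrm{vol}\big(q_x(u_0),\dots,q_x(u_3)\big).$$
Define the bounded function
$$B(u_0,u_1,u_2)=m_x\,P\big((\sigma(u_i)o,\;q_x(u_i))_{i=0}^2\big).$$
It is $F$-invariant, because $q_x(uv)=\sigma(u)q_{xu}(v)$ and both $P$ and $m$ are invariant. By (1), $\delta B=\Phi(\mathrm{Vol}\,\rho)-\mathrm{Vol}\,\sigma$. ∎

*Proof of Proposition B.* By Lemma 1, the space $\rho(A)\backslash L=\rho(\Gamma)\backslash L$ has an invariant mean. Apply Lemma 2 to $\rho|_A$ and the representation $\sigma$ of (S1). This gives $\|[\mathrm{Vol}\,\rho|_A]\|\ge v_3$, and the reverse inequality always holds. ∎

## 4. A Schottky subgroup

We use the following textbook facts (see [MT]). A non-trivial normal subgroup of a non-elementary Kleinian group is non-elementary, and so contains a loxodromic element. In a discrete group, the fixed-point pairs of two loxodromic elements are equal or disjoint. The quotient of $\mathbb H^3$ by a Schottky group is non-compact and has compact convex core.

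**Lemma 3.** *Let $\Gamma\le L$ be finitely generated, discrete, torsion-free and non-elementary, and let $N\neq1$ be a normal subgroup. Then some subgroup $A\le\Gamma$ surjects onto $\Gamma/N$ and has the property that the inclusion $A\to L$ has zero volume class.*

*Proof.* Write $k^+$ and $k^-$ for the attracting and repelling fixed points of a loxodromic element $k\in\Gamma$. We have $\gamma k^+\ne k^-$ for every $\gamma\in\Gamma$. Otherwise $k$ and $\gamma k\gamma^{-1}$ would have the same fixed pair, so $\gamma$ would swap the two points and have order two.

The conjugates of a loxodromic element of $N$ have infinitely many pairwise disjoint fixed pairs. Given generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$, we can therefore choose loxodromic elements $k_1,\dots,k_r\in N$, one after another, so that the $2r$ points $k_i^-$ and $\gamma_ik_i^+$ are distinct. Surround these points by pairwise disjoint closed round discs $D_i^-$ and $D_i^+$ respectively.

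For large $n$, the element $a_i=\gamma_ik_i^{\,n}$ maps the exterior of $D_i^-$ into $D_i^+$. So $A=\langle a_1,\dots,a_r\rangle$ is a Schottky group. It surjects onto $\Gamma/N$ because $a_iN=\gamma_iN$.

The manifold $A\backslash\mathbb H^3$ is non-compact, so its volume form equals $d\eta$ for some 2-form $\eta$. This form is bounded on the compact convex core. Choose the base point in the convex hull of the limit set of $A$. Triangles with vertices in its orbit project into the core and have area at most $\pi$. Integrating $\eta$ over them thus defines an element of $C_b^2(A)$. By Stokes' theorem, its coboundary is the volume cocycle. ∎

## 5. Proof of Theorem A

If $[\mathrm{Vol}\,\rho]=0$, the inequality follows from (S2).

Otherwise, identify $\Gamma$ with $\rho_M(\Gamma)$ and apply Lemma 3 to $N=\ker\rho$. We obtain $A\le\Gamma$ with $\rho(A)=\rho(\Gamma)$ and $[\mathrm{Vol}\,\rho_M|_A]=0$. Restricting to $A$ and applying Proposition B gives
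$$\|[\mathrm{Vol}\,\rho]-[\mathrm{Vol}\,\rho_M]\|\ \ge\ \|[\mathrm{Vol}\,\rho|_A]\|\ =\ v_3 .\qquad∎$$

**Remark.** The same proof works with $\rho_M$ replaced by the inclusion of any finitely generated, torsion-free, non-elementary Kleinian group with non-zero volume class. In that setting Proposition B, with $A=\Gamma$, takes the place of (S2). By [B] and [S], every geometrically infinite Kleinian surface group is of this kind. So the hypothesis that $M$ has no cusps, which the proof in [NS] needs, can be dropped from Theorem A.

## Appendix. Direct proofs of (S1) and (S2)

A reader who accepts [S] may skip this appendix.

**Proof of (S1).** The figure-eight knot complement is glued from two regular ideal tetrahedra [T]. It fibres over the circle with fibre a once-punctured torus. Let $F\le L$ be the fibre group, which is free of rank two, and let $\sigma$ be the inclusion.

Take as base point the point $\xi\in\partial\mathbb H^3$ fixed by a peripheral subgroup. A meridian in this subgroup generates the knot group modulo $F$, so the lifted triangulation has vertex set $F\xi$. The stabilizer of $\xi$ in $F$ is generated by the longitude $\ell$.

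Let $b\in C_b^2(F)$ and $t=\|\mathrm{Vol}\,\sigma-\delta b\|_\infty$. We must show that $t\ge v_3$. For $\phi\in C_b^k(F)$, average $\phi(u_0\ell^{n_0},\dots,u_k\ell^{n_k})$ successively over $n_k,\dots,n_0$ with a fixed invariant mean on $\mathbb Z$, and then antisymmetrize. The result is an alternating $F$-invariant function $\bar\phi$ of $(u_0\xi,\dots,u_k\xi)$. This operation commutes with $\delta$, does not increase norms, and sends $\mathrm{Vol}\,\sigma$ to $\mathrm{vol}$. Hence every positively oriented tetrahedron $\Delta$ of the triangulation satisfies
$$v_3\le t+\bar b(\partial\Delta).$$

In the infinite cyclic cover $F\backslash\mathbb H^3$, sum this inequality over $n$ consecutive deck translates of fixed lifts of the two tetrahedra. Glued faces cancel, and the number of remaining faces is at most a constant $K$ independent of $n$. Thus $2nv_3\le2nt+K\|b\|_\infty$. Letting $n\to\infty$ gives $t\ge v_3$. ∎

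**Proof of (S2).** We use the standard description of $M$ and its simply degenerate end [T, B, C]. We have $M\cong\Sigma\times\mathbb R$, and there are simplicial hyperbolic surfaces $S_n$, homotopic to the marking, that exit the end. Each is a cycle of geodesic triangles of total area at most $2\pi|\chi(\Sigma)|$. We may assume that $S_0\subset\Sigma\times(-\infty,0)$, and that $S_n\subset\Sigma\times(n,\infty)$ for $n\geq1$.

Straightening a homotopy gives a 3-chain $z_n$ with $\partial z_n=S_n-S_0$. It has local degree $\pm1$ over $\Sigma\times[0,n]$. In the notation of Lemma 1, with $G=\rho_M(\Gamma)$, the push-forward of $\lambda_{z_n}$ to $M$ is the local degree times the volume measure. Hence
$$\|\lambda_{z_n}\|\ge\mathrm{volume}(\Sigma\times[0,n])\longrightarrow\infty,$$
since an end of finite volume would be a cusp.

As $\mathrm{area}(\partial z_n)$ stays bounded, (4) holds for these chains, and $G\backslash L$ has an invariant mean. Lemma 2 and (S1) give $\|[\mathrm{Vol}\,\rho_M]\|=v_3$. ∎
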